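\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Explicit Energy-Conserving Yee Schemes of Second and Higher Order for Three-Dimensional Maxwell Interface Problems on an Unfitted Mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

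\begin{document}
\maketitle

\begin{abstract}
A second order Yee scheme is constructed for the three-dimensional Maxwell equations with curved material interfaces and curved perfect conductors that cut a Cartesian mesh arbitrarily. Only the two constitutive matrices are changed, and only within a bounded number of cells of the interface. They remain sparse, symmetric and positive definite, so the scheme is explicit and conserves energy. It is stable under the unreduced Courant condition of Yee. We prove second order convergence of the eigenfrequencies, without spurious modes, and of the fields in the maximum norm away from the interface. A variant with wider stencils has any prescribed spatial order in the energy norm. The main tools are a virtual reconstruction that commutes with the curl and a sparse symmetric substitute for the inverse of its mass matrix.
\end{abstract}

\section{Introduction}

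Curved boundaries between materials occur throughout photonics, scattering and accelerator design. The standard time-domain method in these fields is Yee's scheme \cite{Yee}, which runs on a Cartesian mesh that ignores them. In this article we show that the scheme can treat such boundaries with second order accuracy while keeping its explicit update, its conserved energy, its Gauss laws and its time step.

Let $\T=(\mathbb R/\mathbb Z)^3$, and let $\Gamma\subset\T$ be a smooth closed embedded surface, possibly disconnected. Each component of $\T\setminus\Gamma$ is either a perfect conductor or a dielectric with positive constants $\eps,\mu$, and no two conductors are adjacent. Let $\Omega_0$ be the union of the conductors and $\Omega=\T\setminus\overline{\Omega_0}$. The set $\Omega_0$ may be empty, and a cavity is modeled by surrounding it with a conductor. With $\bH=\mu^{-1}\bB$, we consider
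\begin{subequations}\label{model}
\begin{align}
\partial_t\bB+\curl\bE=0,\qquad \eps\partial_t\bE-\curl\bH&=-\bJ &&\text{in }\Omega\setminus\Gamma,\\
[\bE\times\bn]=[\bH\times\bn]&=0&&\text{on }\Gamma\cap\Omega,\\
\bE\times\bn&=0&&\text{on }\partial\Omega.
\end{align}
\end{subequations}
All fields are extended by zero to $\Omega_0$. The largest wave speed is $c_*=\max_\Omega(\eps\mu)^{-1/2}$.

A Yee scheme stores one value of $D$ on each edge and one value of $B$ on each face of a cubic mesh of size $h$. With $\delta$ the usual difference curl, it reads
\begin{equation}\label{scheme}
\begin{aligned}
E^n&=W_1D^n, & B^{n+1/2}&=B^{n-1/2}-\dt\,\delta E^n,\\
H^{n+1/2}&=W_2B^{n+1/2},\quad & D^{n+1}&=D^n+\dt\,(\delta^{\top}H^{n+1/2}-J^{n+1/2}).
\end{aligned}
\end{equation}
In a single material the constitutive matrices are the scalars $W_1=\eps^{-1}$ and $W_2=\mu^{-1}$, and the scheme is stable for $\dt<h/(\sqrt3\,c_*)$. The question is how to choose them near $\Gamma$. An explicit update needs them to be sparse, and energy conservation needs them to be symmetric and positive definite.

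Reconciling symmetry with accuracy is a recurring difficulty for Maxwell problems on unfitted meshes. Penalty methods can lose convergence order \cite{CHO}, and the immersed Petrov--Galerkin methods of \cite{GLZ,CGZ} restore it with nonsymmetric matrices. Cao, Chen and Guo \cite{CCG} used a conforming virtual space to obtain a symmetric first order method, robust in the cut, for the two-dimensional elliptic problem that arises from an implicit time step. They proposed a three-dimensional method in \cite{CCG3}. High order unfitted discretizations are analyzed in \cite{CLLX,DDN}. These works concern stationary problems.

For \eqref{scheme} the same conflict is well documented. Subpixel averaging \cite{Far,OKJ} greatly reduces the staircase error in practice. Bauer, Werner and Cary \cite{BWC} found a local constitutive matrix that gives second order accuracy for curved dielectrics, but it is not symmetric, and the resulting time stepping is unstable. They later symmetrized it \cite{WBC} and found that the stable scheme is ultimately of first order. Schemes that build the jump conditions into the difference formulas \cite{DDH,ZW,LN} can be very accurate, but to our knowledge no energy identity is available for them at general curved interfaces in three dimensions. For conductors, the conformal scheme of Dey and Mittra \cite{DM} reduces the time step, and \cite{ZSW} avoids this reduction with the accuracy supported numerically. Stable alternatives use a fitted mesh, either with an implicit solve near the boundary \cite{RB} or with an explicit update whose time step depends on that mesh \cite{CP}. We know of no earlier scheme of the form \eqref{scheme} that is proved to be both stable and second order accurate for curved interfaces, even with a reduced time step.

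We construct such a scheme. For all small $h$, and with constants independent of the position of $\Gamma$ in the mesh, it has the following properties.
\begin{enumerate}
\item The matrices $W_1,W_2$ are symmetric and uniformly positive definite, with stencils of bounded size. Their rows are those of Yee at distance more than $Lh$ from $\Gamma$, where $L$ is independent of $h$. The scheme is stable for $\dt<h/(\sqrt3\,c_*)$ (Theorem~\ref{thm:structure}).
\item The error of the fields is $O(h^2)$ pointwise on every compact subset of $\Omega\setminus\Gamma$, and $O(h^{3/2})$ in the global energy norm (Theorems~\ref{thm:energy} and~\ref{thm:pointwise}).
\item For each $i$, the $i$-th nonzero eigenfrequency converges to the exact one with error $O(h^2)$. In particular there are no spurious modes (Theorem~\ref{thm:eig}).
\end{enumerate}
If wider stencils are also allowed away from $\Gamma$, then for every $p$ we obtain error $O(h^p+\dt^2)$ in the energy norm and in the eigenfrequencies, under the same Courant condition.

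The construction has three steps. First, we associate with each grid function a conforming field that follows the jumps across $\Gamma$, in a way that commutes with the curl. As in \cite{CCG}, this field is virtual: it does not appear in the time stepping. Second, we stabilize its mass matrix by adding mass to rapidly varying modes, which restores Yee's time step. Third, we replace the dense inverse of the electric mass matrix by a sparse symmetric matrix that acts in the same way on piecewise smooth fields, up to the truncation error. The conflict met in \cite{BWC,WBC} is avoided because near $\Gamma$ the unknown $D$ represents a moment of $\eps\bE$ against a virtual field, instead of a flux through a dual face.

Several ingredients are borrowed. The view of $W_1,W_2$ as discrete Hodge operators is from \cite{Hip}, and the split into consistency and stabilization is that of the virtual element method \cite{VEM}. We also use partitions of unity \cite{MB}, partial mass lumping as in \cite{RB}, selective mass scaling \cite{OSU}, and the symmetrization of an iterative method \cite{Xu}. Banded approximate inverses that reproduce polynomials are known for splines \cite{CHS}.

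Section~\ref{sec:pre} introduces the mesh and the function spaces. Section~\ref{sec:rec} constructs the virtual reconstruction. Section~\ref{sec:scheme} defines the matrices and proves stability, and Section~\ref{sec:conv} contains the convergence analysis. Section~\ref{sec:end} states the limits of the results.

\section{Preliminaries}\label{sec:pre}

Divide $\T$ into cubes of side $h$. For $k=0,1,2,3$, a $k$-cell $\sigma$ is a vertex, edge, face or cube, oriented by the coordinate axes, with center $x_\sigma$. A vertex is \emph{inactive} if it lies in $\Omega_0$ at distance at least $h$ from $\Gamma$. A cell is inactive if all its vertices are. Let $V^k$ be the space of real functions on the $k$-cells that vanish on inactive cells, with
\[
\ip vw=h^3\sum_\sigma v_\sigma w_\sigma,\qquad \|v\|_h=\ip vv^{1/2}.
\]
The norm $\|v\|_{h,U}$ uses only cells with $x_\sigma\in U$. The staggered gradient, curl and divergence are all denoted by $\delta$. They map $V^k$ to $V^{k+1}$ and satisfy $\delta\delta=0$. Transposes are taken in these spaces.

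We identify fields with differential forms, so that $\dd$ is the gradient, curl or divergence, $\bE$ is a $1$-form and $\bB$ is a $2$-form. The $L^2$ inner product is $(\cdot,\cdot)$. Let $\mathcal S^k$ be the space of $k$-forms on $\T$ that vanish in $\Omega_0$, are smooth up to the boundary on each component of $\T\setminus\Gamma$, and have a bounded distributional derivative $\dd u$. The last condition is tangential continuity for $k=1$ and normal continuity for $k=2$. Note that $\dd\mathcal S^k\subset\mathcal S^{k+1}$.

Two variants of the method are treated together:
\begin{itemize}
\item[(Y)] the scheme that equals Yee's away from $\Gamma$, for which we put $p=1$;
\item[(H)] the scheme of a prescribed order $p\ge1$.
\end{itemize}
We write $\|u\|_*$ for the piecewise $C^{p+1}$ norm. The symbols $C$ and $\lesssim$ involve constants that depend on $p,\eps,\mu$, the radius of a tubular neighborhood of $\Gamma$ and bounds for the derivatives of its charts. They do not depend on $h$ or on how $\Gamma$ cuts the mesh. We assume throughout that $h\le h_0$, with $h_0$ depending on the same data.

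A linear operator between grid functions or bounded fields is called \emph{local} if the modulus of its value at each point $x$ is at most $C$ times the supremum of the modulus of its argument over the ball of radius $Ch$ about $x$. For example, $h\delta$ is local, and so is a product of local operators. A local matrix has a local transpose and is bounded in $\|\cdot\|_h$. A local operator $R$ from grid functions to fields is bounded into $L^2$, and its adjoint, defined by $\ip{R^*f}v=(f,Rv)$, is local.

We use the following classical results. Let $X$ be the space of fields in $\bH_0(\curl;\Omega)$ that are $\eps$-orthogonal to all curl-free fields of that space.

\begin{theorem}[Weber \cite{W80,W81}]\label{thm:weber}
The embedding $X\subset L^2$ is compact. Let $a\in\{\eps,\mu\}$, and let $u$, $\curl u$ and $\dive(au)$ belong to $L^2(\Omega)$, with $u\times\bn=0$ or $au\cdot\bn=0$ on $\partial\Omega$. If $\curl u$ and $\dive(au)$ are piecewise $H^l$, $l\ge0$, then $u$ is piecewise $H^{l+1}$, with norm bounded by their norms and $\|u\|_{L^2}$.
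\end{theorem}

It follows that the Maxwell eigenfunctions in $X$ belong to $\mathcal S^1$. Applying the theorem inductively to time derivatives gives two more consequences. Suppose that $\bJ$ is smooth and vanishes for $t\le0$ and outside a compact subset of $\Omega\setminus\Gamma$. Then the solution of \eqref{model} that starts from rest is smooth in time with values in $\mathcal S^1\times\mathcal S^2$. The same holds for the source-free solution with $(\bE,\bB)=(\bF,0)$ at some time, where $\bF\in C_c^\infty(\Omega\setminus\Gamma)$. On bounded time intervals, each of its piecewise smooth norms is bounded by a Sobolev norm of $\bF$.

We next define the interpolation. Put $\rho(t)=h^{-1}(4-12|t|/h)$ for $|t|\le h/2$, and $\rho=0$ elsewhere. This function is even, $\int\rho=1$ and $\int|t|\rho=0$. Let $(Iu)_\sigma$ be the mean over $\sigma$ of the component along $\sigma$ of $(\rho\otimes\rho\otimes\rho)*u$. Then $I$ is local, is bounded on $L^2$, and maps forms vanishing in $\Omega_0$ into $V^k$.

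Let $R_0$ be the lowest order tensor product reconstruction. Each component of $R_0v$ is piecewise constant in the directions along its cells and continuous piecewise linear in the other directions. Both $(Iu)_\sigma$ and $(R_0^*u)_\sigma$ are averages of one component of $u$ against a kernel of mass one that is even about $x_\sigma$.

\begin{lemma}\label{lem:K}
We have $\delta I=I\dd$, $\dd R_0=R_0\delta$ and $IR_0=1$. There is an operator $K$ from $k$-forms to $(k-1)$-forms such that $h^{-1}K$ is local, $K$ annihilates constant forms, and
\begin{equation}\label{homotopy}
1-R_0I=\dd K+K\dd .
\end{equation}
The values of $Ku$ and $R_0Iu$ at $x$ depend only on $u$ within distance $3h$ of $x$.
\end{lemma}

\begin{proof}
The operators $I$ and $R_0$ are tensor products, so it suffices to check the first three identities in one dimension. The first two are immediate. The moments of $\rho$ give $IR_0=1$ on nodal values, and taking differences gives it on edge values.

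In one dimension, $\Pi=R_0I$ preserves affine functions. Define $K(f\,\dd x)=F-\Pi F$, where $F$ is any local primitive of $f$, and let $K$ vanish on $0$-forms. This operator satisfies \eqref{homotopy} and annihilates constants, and it has a bounded kernel supported in $|x-y|\le3h/2$.

In three dimensions let $\Pi_j$ and $K_j$ be these operators acting in the variable $x_j$, where $K_j$ includes contraction with the $j$-th unit vector. Contraction anticommutes with multiplication by $\dd x_i$ for $i\ne j$. Hence $\dd K_j+K_j\dd=1-\Pi_j$. Each $\Pi_j$ commutes with $\dd$, so $K=K_1+K_2\Pi_1+K_3\Pi_1\Pi_2$ has the required properties.
\end{proof}

\section{Virtual Reconstruction}\label{sec:rec}

In this section we construct a local operator $R$ that commutes with $\dd$ and recovers a piecewise smooth field from its interpolant. All fits are made on patches that contain many uncut cells of each material involved, so small cuts play no role.

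\subsection{Local approximation spaces}

For a ball $U$, we write $jU$ for the concentric ball with $j$ times its radius.

\begin{lemma}\label{lem:patch}
There are an integer $m_0$ and a number $\ell_0>0$ with the following property. Let $k\in\{1,2,3\}$, $x\in\T$ and $m_0h\le\ell\le\ell_0$. There are a ball $U\supset B(x,\ell)$ of radius at most $5\ell$ and a finite-dimensional space $\mathcal P$ of $k$-forms on $4U$, vanishing in $\Omega_0$ and having bounded exterior derivatives, such that
\begin{align}
\sup_{4U}\big(|q|+\ell|\dd q|\big)&\lesssim\ell^{-3/2}\|Iq\|_{h,U}, &&q\in\mathcal P,\label{patch1}\\
\inf_{q\in\mathcal P}\ \sup_{4U}\big(|u-q|+\ell|\dd(u-q)|\big)&\lesssim\ell^p\|u\|_*, &&u\in\mathcal S^k.\label{patch2}
\end{align}
The constants are independent of $\ell/h$.
\end{lemma}

\begin{proof}
If $\dist(x,\Gamma)\ge4\ell$, take $U=B(x,\ell)$. Let $\mathcal P$ consist of the forms with polynomial coefficients of degree less than $p$, or let $\mathcal P=\{0\}$ if $x\in\Omega_0$.

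Otherwise take $U=B(y,5\ell)$, where $y$ is the point of $\Gamma$ nearest to $x$. Use normal coordinates $(y_1,y_2,t)$ centered at $y$, in which $\Gamma$ is $\{t=0\}$. Let $\mathcal P$ consist of the forms whose coefficients in these coordinates are polynomials of degree less than $p$ on each side, and whose components not containing $\dd t$ agree on $t=0$. On a conducting side the form is required to vanish.

The one-sided Taylor polynomials of $u\in\mathcal S^k$ at the center of $U$ define an element of $\mathcal P$, since their restrictions to $t=0$ are the Taylor polynomials of the traces. This proves \eqref{patch2}.

For \eqref{patch1}, let $q'$ be one of the at most two smooth pieces of $q$, extended polynomially in the chart, and put $S=\sup_{4U}|q'|$. Then $|\nabla q'|\lesssim S/\ell$. The ball $U$ contains a ball $U'$ of radius $\ell/2$ that lies on the side of this piece, at distance at least $\ell/2$ from $\Gamma$. Equivalence of norms on polynomials gives $\|q'\|_{L^2(U')}\gtrsim\ell^{3/2}S$. For $x_\sigma\in U'$, the number $(Iq)_\sigma$ differs from the corresponding component of $q'(x_\sigma)$ by $O(hS/\ell)$. Comparing Riemann sums with integrals, we obtain
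\[
\|Iq\|_{h,U}^2\ge(C^{-1}-Ch/\ell)\,\ell^3S^2 .
\]
This proves \eqref{patch1} if $m_0$ is large.
\end{proof}

Let $\ell=mh$ with an integer $m\ge m_0$. For each vertex $z$ let $(U_z,\mathcal P_z)$ be given by the lemma, and let $q_z(v)\in\mathcal P_z$ minimize $\|v-Iq\|_{h,U_z}$. The functions $\chi_z(x)=m^{-3}\prod_{j=1}^3(1-|x_j-z_j|/\ell)_+$ sum to one, and $\sum_z|\nabla\chi_z|\lesssim\ell^{-1}$. Define
\[
P_\ell v=\sum_z\chi_z\,q_z(v).
\]
This form vanishes in $\Omega_0$ and has a bounded exterior derivative. We have $\|Iq_z(v)\|_{h,U_z}\le\|v\|_{h,U_z}$, and $q_z(Iq)=q$ for $q\in\mathcal P_z$. Therefore Lemma~\ref{lem:patch} gives, uniformly in $m$,
\begin{align}
|P_\ell v(x)|+\ell\,|\dd P_\ell v(x)|&\lesssim\ell^{-3/2}\|v\|_{h,B(x,C\ell)},\label{P1}\\
|P_\ell Iu-u|+\ell\,|\dd(P_\ell Iu-u)|&\lesssim\ell^p\|u\|_*,\qquad u\in\mathcal S^k.\label{P2}
\end{align}
We write $P$ for $P_\ell$ with $\ell=m_0h$.

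\subsection{A commuting reconstruction}

The operator $P$ is accurate but does not commute with $\dd$. The operator $R_0$ commutes with $\dd$ but is not accurate near $\Gamma$. The homotopy $K$ combines the two.

\begin{lemma}\label{lem:R}
For $k=1,2,3$ there are local operators $R$ from $V^k$ to $k$-forms vanishing in $\Omega_0$ such that
\begin{equation}\label{R}
\dd R=R\delta,\qquad |RIu-u|\lesssim h^p\|u\|_*\quad\text{for }u\in\mathcal S^k .
\end{equation}
They have the form $R=R_0+\dd N+N\delta$, where $h^{-1}N$ is local and $Nv$ vanishes in $\Omega_0$ at distance more than $Ch$ from $\Gamma$. In variant \textup{(Y)}, $R=R_0$ at distance more than $Ch$ from $\Gamma$.
\end{lemma}

\begin{proof}
Every operator of the form $R_0+\dd N+N\delta$ commutes with the differentials, because $\dd\dd=0$ and $\delta\delta=0$.

\emph{Step 1: accuracy.} In variant (H) put $\chi=1$. In variant (Y) let $\chi$ be a Lipschitz cutoff with $|\nabla\chi|\le h^{-1}$ that equals one within distance $4h$ of $\Gamma$ and vanishes beyond distance $5h$. Set
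\[
\widetilde N=\chi KP,\qquad \widetilde R=R_0+\dd\widetilde N+\widetilde N\delta .
\]
For a form $f$, identity \eqref{homotopy} gives $\dd(\chi Kf)=\dd\chi\wedge Kf+\chi(f-R_0If-K\dd f)$. Thus $\dd(\chi Kf)$ is bounded at each point by the nearby supremum of $|f|+h|\dd f|$. By \eqref{P1}, $\widetilde R$ is local.

For $u\in\mathcal S^k$ put $f=PIu-u$ and $f'=PI\dd u-\dd u$. Another use of \eqref{homotopy} yields
\[
\widetilde RIu-u=\dd(\chi Kf)+\chi Kf'-\dd\big((1-\chi)Ku\big)-(1-\chi)K\dd u .
\]
The first two terms are $O(h^p\|u\|_*)$ by \eqref{P2}. The last two occur only in variant (Y), at points about which $u$ is smooth on a ball of radius $3h$. There $Ku=O(h^2\|u\|_*)$, since $K$ annihilates constants, and $K\dd u$ and $\dd Ku=u-R_0Iu-K\dd u$ are $O(h\|u\|_*)$. So $\widetilde R$ satisfies \eqref{R}. If $\Omega_0$ is empty, we take $R=\widetilde R$.

\emph{Step 2: conductors.} Use normal coordinates $(y,t)$ near $\partial\Omega$, with $t<0$ in $\Omega_0$. Since $v$ vanishes on inactive cells and $Pv$ vanishes in $\Omega_0$, there is $C_0$ such that $\widetilde Nv$ and $\widetilde Rv$ vanish in $\Omega_0$ at distance at least $(C_0-1)h$ from $\Gamma$. For a form $f$ that vanishes there, define
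\[
Af(y,t)=\int_{-C_0h}^t(\partial_t\lrcorner f)(y,s)\,\dd s,\qquad -C_0h\le t\le0 .
\]
The homotopy formula for a cylinder gives $\dd Af+A\dd f=f$ in this collar. Let $\Sigma(y,t)=(y,-t)$. Put $\Lambda f=Af$ in the collar, $\Lambda f=(1-t/h)\Sigma^*Af$ for $0<t<h$, and $\Lambda f=0$ elsewhere. The tangential traces agree on $t=0$, so $\dd\Lambda f$ has no surface part. Differentiating the two formulas gives
\begin{equation}\label{Lambda}
h^{-1}|\Lambda f|+|\dd\Lambda f|\lesssim\sup\big(|f|+h|\dd f|\big),
\end{equation}
where the supremum is over the points of $\Omega_0$ within distance $Ch$.

Set $N=\widetilde N-\Lambda\widetilde R$, so that $R=\widetilde R-\dd\Lambda\widetilde R-\Lambda\widetilde R\delta$. Since $\widetilde R\delta=\dd\widetilde R$, the homotopy formula shows that $Rv=0$ in $\Omega_0$. By \eqref{Lambda}, $R$ and $h^{-1}N$ are local. Finally, $u\in\mathcal S^k$ vanishes in $\Omega_0$, so Step 1 shows that $\widetilde RIu$ and $\dd\widetilde RIu=\widetilde RI\dd u$ are $O(h^p\|u\|_*)$ there. For $\dd u$ that step uses only the piecewise $C^p$ norm, since $\dd\dd u=0$, apart from the terms with $1-\chi$, for which the bound $O(h\|u\|_*)$ on $\dd K\dd u=\dd u-R_0I\dd u$ suffices. Hence \eqref{Lambda} shows that the correction preserves \eqref{R}.
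\end{proof}

In particular, $Rv\in\bH_0(\curl;\Omega)$ for $v\in V^1$. The next lemma will exclude spurious modes.

\begin{lemma}\label{lem:decomp}
Every $v\in V^1$ can be written as $v=IRv+\delta\phi+w$, with $\phi\in V^0$ and $\|w\|_h\lesssim h\|\delta v\|_h$.
\end{lemma}

\begin{proof}
Put $\psi=INv$, a function on all vertices. Since $IR_0=1$, we have $v-IRv=-\delta\psi-IN\delta v$. The left side vanishes on inactive edges, so $\delta\psi=-IN\delta v$ on them. Also, $\psi$ vanishes in $\Omega_0$ at distance more than $Ch$ from $\Gamma$.

Starting from an inactive vertex near $\Gamma$, move in the coordinate direction closest to the normal pointing into $\Omega_0$. The distance to $\Gamma$ increases by at least $h/2$ at each step. A bounded number of inactive edges therefore leads to a vertex where $\psi=0$. Let $\psi_0$ equal $\psi$ at inactive vertices and zero at the others. Summing along these paths gives $\|\psi_0\|_h\lesssim h^2\|\delta v\|_h$. Take $\phi=\psi_0-\psi$ and $w=-\delta\psi_0-IN\delta v$.
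\end{proof}

\section{A Yee Scheme and Its Stability}\label{sec:scheme}

We measure truncation errors with the weight $\eta$, defined by
\[
\eta_\sigma=h^p\quad\text{in variant (H)},\qquad
\eta_\sigma=\begin{cases}h,&\dist(x_\sigma,\Gamma)\le Ch,\\ h^2,&\text{otherwise}\end{cases}\quad\text{in variant (Y)}.
\]
A grid function depending on $u$ is called $O(\eta)$ if it is bounded pointwise by $C\eta_\sigma\|u\|_*$ for some choice of the constants. Local matrices preserve this property. There are $O(h^{-2})$ cells within distance $Ch$ of $\Gamma$, so
\begin{equation}\label{sr}
\|\eta\|_h\lesssim h^s,\qquad h^3\sum_\sigma\eta_\sigma\lesssim h^r,\qquad
(s,r)=\begin{cases}(3/2,\,2)&\text{in variant (Y)},\\(p,\,p)&\text{in variant (H)}.\end{cases}
\end{equation}
In both cases $s\le r\le2s$.

\subsection{Mass matrices}

Put $a_1=\eps$ and $a_2=\mu^{-1}$.

\begin{lemma}\label{lem:M}
For $k=1,2$ there are symmetric local matrices $M_k$ on $V^k$, with $\ip{M_kv}v\gtrsim\|v\|_h^2$, such that
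\begin{align}
M_kIu-R^*(a_ku)&=O(\eta),&&u\in\mathcal S^k,\label{Mcons}\\
\ip{M_2\delta v}{\delta v}&\le12c_*^2h^{-2}\ip{M_1v}v,&&v\in V^1.\label{Mcfl}
\end{align}
In variant \textup{(Y)}, the rows of $M_k$ at distance more than $Ch$ from $\Gamma$ are those of the diagonal matrix $a_k$.
\end{lemma}

\begin{proof}
Let $Z=1-IR$. This matrix is local, and $ZIu=I(u-RIu)$ is $O(h^p\|u\|_*)$. In each variant we first define matrices $M_k^\circ$ with all the stated properties except \eqref{Mcfl}. We then put
\begin{equation}\label{scaling}
M_2=M_2^\circ,\qquad M_1=M_1^\circ+\gamma\,Y^\top Y,
\end{equation}
with a constant $\gamma>0$ and a local matrix $Y$ satisfying $YIu=O(\eta)$. This preserves \eqref{Mcons}.

\emph{Variant (H).} Define $\ip{M_k^\circ v}w=(a_kRv,Rw)+\ip{Zv}{Zw}$. Coercivity follows from
\begin{equation}\label{coer}
\|v\|_h\le\|Zv\|_h+\|IRv\|_h\lesssim\|Zv\|_h+\|Rv\|_{L^2},
\end{equation}
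and \eqref{Mcons} follows from \eqref{R}.

Let $Y=h\delta(1-IP_\ell)$, with $\ell=mh$ and $m$ to be fixed. By \eqref{P2}, $YIu=hI\dd(u-P_\ell Iu)$ is $O(\eta)$. Squaring and integrating \eqref{P1} gives $\|\delta IP_\ell v\|_h\lesssim\ell^{-1}\|v\|_h$. Hence
\[
h^2\ip{M_2\delta v}{\delta v}\le C\|Yv\|_h^2+Cm^{-2}\|v\|_h^2,
\]
with $C$ independent of $m$. Choosing $m$ and $\gamma$ large gives \eqref{Mcfl}.

\emph{Variant (Y).} Call a cube a \emph{layer cube} if it lies within distance $C_1h$ of $\Gamma$, and call the other cubes in $\Omega$ \emph{bulk cubes}. Choose $C_1$ so large that $R=R_0$ on bulk cubes and every active cell belongs to a cube of one of the two kinds. On a bulk cube $Q$ use the lumped forms
\[
m_{1,Q}(v,w)=\frac{\eps h^3}4\sum_{\text{edges of }Q}v_\sigma w_\sigma,\qquad
m_{2,Q}(v,w)=\frac{h^3}{2\mu}\sum_{\text{faces of }Q}v_\sigma w_\sigma .
\]
With $\mathcal L$ the union of the closed layer cubes, define
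\begin{equation}\label{MY}
\ip{M_k^\circ v}w=\sum_{Q\text{ bulk}}m_{k,Q}(v,w)+\int_{\mathcal L\cap\Omega}a_k\,Rv\cdot Rw+h^3\sum_{\sigma\subset\mathcal L}(Zv)_\sigma(Zw)_\sigma .
\end{equation}
Away from $\Gamma$ this matrix is the diagonal matrix $a_k$. The lumped forms control $v$ on the cells of bulk cubes, and also $Rv=R_0v$ on these cubes. So \eqref{MY} controls $\|Rv\|_{L^2}$, and the argument of \eqref{coer} controls the remaining values of $v$.

If $u$ is constant near a bulk cube $Q$, then $m_{k,Q}(Iu,w)=\int_Qa_ku\cdot R_0w$. This fact and \eqref{R} show that the left side of \eqref{Mcons} is $O(h\|u\|_*)$ everywhere. Away from $\Gamma$ it equals $a_k(Iu-R_0^*u)$, which is $O(h^2\|u\|_*)$ because both kernels are even and have mass one. This proves \eqref{Mcons} for $M_k^\circ$.

Consider the matrix that maps the twelve edge values of a cube to its six outward circulations. Its product with its transpose is the Laplacian of the octahedron graph, with eigenvalues $0,4,6$. Therefore, on a bulk cube,
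\[
m_{2,Q}(\delta v,\delta v)\le\frac{h^3}{2\mu}\cdot\frac6{h^2}\sum_{\text{edges of }Q}v_\sigma^2=\frac{12}{\eps\mu h^2}\,m_{1,Q}(v,v).
\]
For $k=2$ and arguments $\delta v,\delta v$, the last two terms of \eqref{MY} are at most $C_2h^{-2}\|Yv\|_h^2$, where $Yv$ is the restriction of $h\delta v$ to the faces within distance $Ch$ of $\Gamma$. On these faces $YIu=hI\dd u$, so $YIu=O(\eta)$. Taking $\gamma=C_2/(12c_*^2)$ in \eqref{scaling} gives \eqref{Mcfl}.
\end{proof}

\subsection{A sparse substitute for the inverse}

We can take $W_2=M_2$. The choice $W_1=M_1^{-1}$ would require a linear solve at each time step, and the next lemma removes that solve.

\begin{lemma}\label{lem:W}
There is a symmetric local matrix $W_1$ such that
\begin{equation}\label{W}
\tfrac34M_1^{-1}\le W_1\le M_1^{-1},\qquad (W_1M_1-1)Iu=O(\eta)\quad\text{for }u\in\mathcal S^1 .
\end{equation}
In variant \textup{(Y)}, its rows at distance more than $Ch$ from $\Gamma$ are those of the diagonal matrix $\eps^{-1}$.
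\end{lemma}

\begin{proof}
Write $M=M_1$, and let $\alpha>0$ be its coercivity constant. In variant (Y), $M$ is block diagonal, with one block for the edges within distance $Ch$ of $\Gamma$ and the diagonal matrix $\eps$ for the others. We call the former the \emph{layer edges}. In variant (H), every active edge is called a layer edge.

\emph{Step 1: a consistent nonsymmetric inverse.} Let $\sigma$ be a layer edge, and take $(U,\mathcal P)$ from Lemma~\ref{lem:patch} with $x=x_\sigma$ and $\ell=mh$. The integer $m$ exceeds the stencil radius of $M$ and is fixed below. Let $\zeta$ be a cutoff that equals one on $U$, vanishes outside $2U$ and satisfies $|\nabla\zeta|\le\ell^{-1}$. We regard it as a diagonal matrix.

The commutator $\zeta M-M\zeta$ has the stencil of $M$ and entries of size $O(1/m)$. By \eqref{patch1}, $\|Iq\|_{h,3U}\lesssim\|\zeta Iq\|_h$ for $q\in\mathcal P$, uniformly in $m$. Hence
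\[
\ip{MIq}{\zeta^2Iq}\ge\alpha\|\zeta Iq\|_h^2-\frac Cm\|Iq\|_{h,3U}\|\zeta Iq\|_h\ge\frac\alpha2\|\zeta Iq\|_h^2
\]
once $m$ is large. Fix such an $m$. For each $D\in V^1$ there is then a unique $q_D\in\mathcal P$ with
\[
\ip{MIq_D-D}{\zeta^2Iq}=0\qquad\text{for all }q\in\mathcal P,
\]
and $\|\zeta Iq_D\|_h\le2\alpha^{-1}\|\zeta D\|_h$. Define $(G_0D)_\sigma=(Iq_D)_\sigma$. On the other edges put $(G_0D)_\sigma=\eps^{-1}D_\sigma$.

The matrix $G_0$ is local. Row $\sigma$ of $T_0=1-G_0M$ annihilates $I\mathcal P$ for a layer edge, and is zero for the other edges. By \eqref{patch2}, $T_0Iu=O(\eta)$.

\emph{Step 2: contraction.} Let $\omega=\|M\|^{-1}$ and $\|v\|_M=\ip{Mv}v^{1/2}$. The norm of $1-\omega M$ with respect to $\|\cdot\|_M$ is at most $1-\omega\alpha<1$. Hence, for an integer $i$ independent of $h$, the matrix
\[
T=(1-\omega M)^iT_0
\]
satisfies $\|Tv\|_M\le\frac12\|v\|_M$. It is local, its nonzero rows belong to layer edges, and $TIu=O(\eta)$. Write $(1-\omega M)^i=1-g(M)M$ with a polynomial $g$. Then $T=1-GM$, with the local matrix $G=g(M)+(1-\omega M)^iG_0$.

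\emph{Step 3: symmetrization.} Define
\begin{equation}\label{Wdef}
W_1=G+G^\top-G^\top MG=M^{-1}-(TM^{-1})^\top M\,(TM^{-1}).
\end{equation}
The first expression shows that $W_1$ is symmetric and local. The second gives $\ip{W_1Mv}{Mv}=\|v\|_M^2-\|Tv\|_M^2$, which proves the two inequalities in \eqref{W}. Moreover,
\[
W_1M-1=-(1-G^\top M)\,T,
\]
which proves the consistency estimate. In variant (Y), the nonzero rows and columns of $TM^{-1}$ lie within distance $Ch$ of $\Gamma$. The last assertion therefore follows from \eqref{Wdef}.
\end{proof}

\subsection{The scheme}

The method is \eqref{scheme} with $W_1$ from Lemma~\ref{lem:W}, with $W_2=M_2$, and with
\[
J^{n+1/2}=\frac1{\dt}\int_{t_n}^{t_{n+1}}R^*\bJ\,\dd t,\qquad t_n=n\dt .
\]
The unknowns $E$, $B$, $D$, $H$ approximate $I\bE$, $I\bB$, $R^*(\eps\bE)$, $R^*\bH$, respectively.

\begin{theorem}\label{thm:structure}
The matrices $W_1,W_2$ are symmetric, local and uniformly positive definite. In variant \textup{(Y)} their rows at distance more than $Lh$ from $\Gamma$ are those of Yee, with $L$ independent of $h$. They satisfy
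\begin{equation}\label{cons}
W_1R^*(\eps u)-Iu=O(\eta)\quad(u\in\mathcal S^1),\qquad
W_2Iu-R^*(\mu^{-1}u)=O(\eta)\quad(u\in\mathcal S^2).
\end{equation}
If $\bJ=0$, the scheme conserves $\delta B$, $\delta^\top D$ and the energy
\[
\mathcal E^n=\ip{W_1D^n}{D^n}+\ip{W_2B^{n-1/2}}{B^{n+1/2}} .
\]
If in addition
\begin{equation}\label{cfl}
\dt\le\nu\,\frac h{\sqrt3\,c_*},\qquad\nu<1,
\end{equation}
then $\mathcal E^n$ lies between $1-\nu$ and $1+\nu$ times $\ip{W_1D^n}{D^n}+\ip{W_2B^{n-1/2}}{B^{n-1/2}}$.
\end{theorem}

\begin{proof}
The first two assertions and the second estimate in \eqref{cons} are contained in Lemmas~\ref{lem:M} and~\ref{lem:W}. The first estimate follows from these lemmas and
\[
W_1R^*(\eps u)-Iu=W_1\big(R^*(\eps u)-M_1Iu\big)+(W_1M_1-1)Iu .
\]
The two divergences are conserved because $\delta\delta=0$.

Put $x^n=W_1^{1/2}D^n$, $y^{n+1/2}=W_2^{1/2}B^{n+1/2}$ and $\mathcal A=W_2^{1/2}\delta W_1^{1/2}$. The scheme gives
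\[
\|x^{n+1}\|_h^2-\|x^n\|_h^2=\dt\,\ip{y^{n+1/2}}{\mathcal A(x^{n+1}+x^n)}=-\ip{y^{n+1/2}}{y^{n+3/2}-y^{n-1/2}},
\]
so $\mathcal E^{n+1}=\mathcal E^n$. Since $M_1\le W_1^{-1}$, inequality \eqref{Mcfl} gives $\|\mathcal A\|^2\le12c_*^2h^{-2}$. Under \eqref{cfl} we thus have $\dt\|\mathcal A\|\le2\nu$. The last assertion follows from
\[
\mathcal E^n=\|x^n\|_h^2+\|y^{n-1/2}\|_h^2-\dt\,\ip{\mathcal Ax^n}{y^{n-1/2}}.\qedhere
\]
\end{proof}

\begin{remark}
In variant (Y) only $O(h^{-2})$ rows differ from those of Yee, out of $O(h^{-3})$. Each is determined by the geometry within distance $Ch$. The additional work per time step is therefore asymptotically negligible.
\end{remark}

\section{Convergence Analysis}\label{sec:conv}

In the first two subsections we assume \eqref{cfl}. The current $\bJ$ is smooth and vanishes for $t\le0$ and outside a compact subset of $\Omega\setminus\Gamma$, and both the exact and the discrete solution start from rest. Constants may also depend on $\nu$, $\bJ$ and the final time $t_{\max}$.

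\subsection{An error equation and the energy norm}

For a function of time, let $\overline f(t)$ be its mean over $[t-\dt/2,t+\dt/2]$, and let $\partial f(t)=(f(t+\dt/2)-f(t-\dt/2))/\dt$. Define
\[
\widehat E=I\overline{\bE},\qquad \widehat H=R^*\overline{\bH},\qquad
\theta_1=W_1R^*(\eps\bE)-\widehat E,\qquad\theta_2=W_2I\bB-\widehat H .
\]
Apply $I$ to Faraday's law, and test Amp\`ere's law with $Rv\in\bH_0(\curl;\Omega)$. Since $I$ and $R$ commute with the curl, we obtain the exact identities
\[
\partial I\bB+\delta\widehat E=0,\qquad\partial R^*(\eps\bE)-\delta^\top\widehat H=-R^*\overline{\bJ}.
\]
Equivalently, for every $t$,
\begin{equation}\label{exact}
W_1^{-1}\partial(\widehat E+\theta_1)-\delta^\top\widehat H=-R^*\overline{\bJ},\qquad
W_2^{-1}\partial(\widehat H+\theta_2)+\delta\widehat E=0 .
\end{equation}
The errors $e^n=E^n-\widehat E(t_n)$ and $g^{n+1/2}=H^{n+1/2}-\widehat H(t_{n+1/2})$ therefore satisfy
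\begin{equation}\label{erroreq}
W_1^{-1}\partial e-\delta^\top g=W_1^{-1}\partial\theta_1,\qquad
W_2^{-1}\partial g+\delta e=W_2^{-1}\partial\theta_2,
\end{equation}
at half-integer and integer time levels, respectively. They vanish for $n\le-1$. The point of this formulation is that no spatial difference acts on the truncation errors. By \eqref{cons}, $\theta_1,\theta_2$ and each of their time differences are bounded pointwise by $C(\eta_\sigma+\dt^2)$.

\begin{theorem}\label{thm:energy}
For $t_n\le t_{\max}$,
\begin{equation}\label{energyerr}
\|E^n-I\bE(t_n)\|_h+\|B^{n+1/2}-I\bB(t_{n+1/2})\|_h\lesssim h^s+\dt^2,
\end{equation}
where $s=3/2$ in variant \textup{(Y)} and $s=p$ in variant \textup{(H)}. In variant \textup{(H)}, the fields $RE^n$ and $RB^{n+1/2}$ converge to $\bE$ and $\bB$ in $L^2$ at the same rate.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:structure}, the powers of the source-free time step are uniformly bounded. One step of \eqref{erroreq} adds a source of norm at most $C\dt(\|\partial\theta_1\|_h+\|\partial\theta_2\|_h)$, because $\dt\,\delta$ is bounded. Duhamel's formula and \eqref{sr} give
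\begin{equation}\label{eg}
\|e^n\|_h+\|g^{n+1/2}\|_h\lesssim h^s+\dt^2 .
\end{equation}
Now use $\widehat E-I\bE=O(\dt^2)$ and $B-I\bB=W_2^{-1}(g-\theta_2)$. The last assertion follows from \eqref{R}.
\end{proof}

\subsection{Pointwise estimates away from the interface}

The truncation error of variant (Y) is only of first order near $\Gamma$. We show by duality and interior regularity, in the manner of \cite{TW}, that this does not affect the second order accuracy elsewhere.

\begin{theorem}\label{thm:pointwise}
Consider variant \textup{(Y)}, and let $\mathcal K\subset\Omega\setminus\Gamma$ be compact. For $t_n\le t_{\max}$, the values $E^n_\sigma$ and $B^{n+1/2}_\sigma$ with $x_\sigma\in\mathcal K$ differ from the corresponding components of $\bE(x_\sigma,t_n)$ and $\bB(x_\sigma,t_{n+1/2})$ by at most $C_{\mathcal K}h^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: duality.} Fix $n_0$ with $t_{n_0}\le t_{\max}$, and let $\bF$ be smooth and supported in a fixed compact subset of $\Omega\setminus\Gamma$. Let $(\bE',\bB')$ be the source-free solution that equals $(\bF,0)$ at time $t_{n_0}$. Define $\widehat E',\widehat H',\theta_1',\theta_2'$ for it as above. The estimates of this step hold up to a factor $\|\bF\|_{H^{\kappa_0}}$, for some fixed $\kappa_0$. Put
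\[
\mathcal Q^n=\ip{W_1^{-1}e^n}{\widehat E'(t_{n-1/2})}+\ip{W_2^{-1}g^{n-1/2}}{\widehat H'(t_n)} .
\]
We use \eqref{erroreq} for $(e,g)$ and \eqref{exact} for the dual solution. The terms containing $\delta$ cancel, and
\[
\frac{\mathcal Q^{n+1}-\mathcal Q^n}{\dt}
=\ip{\partial\theta_1}{W_1^{-1}\widehat E'}+\ip{\partial\theta_2}{W_2^{-1}\widehat H'}-\ip{W_1^{-1}e}{\partial\theta_1'}-\ip{W_2^{-1}g}{\partial\theta_2'} .
\]
The first and last terms are evaluated at $t_{n+1/2}$, and the other two at $t_n$.

The last two terms are $O(h^3)$ by \eqref{eg}. In the first two, substitute
\[
W_1^{-1}\widehat E'=R^*(\eps\bE')-W_1^{-1}\theta_1',\qquad W_2^{-1}\widehat H'=I\bB'-W_2^{-1}\theta_2' .
\]
The grid functions $R^*(\eps\bE')$ and $I\bB'$ are bounded pointwise. By the two estimates in \eqref{sr}, these terms are $O(h^2)$. Summation gives $\mathcal Q^{n_0}=O(h^2)$.

At time $t_{n_0}$ we have $\bH'=0$ and $\partial_t\bE'=0$. Hence $\widehat H'(t_{n_0})=O(h^2)$ and $\widehat E'(t_{n_0-1/2})=I\bF+O(h^2)$. On the support of $I\bF$ the matrix $W_1^{-1}$ is $\eps$, which is locally constant. Also, $I\bF$ differs by $O(h^2)$ from the samples $\bF_h$ of $\bF$ at the edge centers. Replacing $\bF$ by $\bF/\eps$, we conclude that
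\begin{equation}\label{weak}
|\ip{e^{n_0}}{\bF_h}|\lesssim h^2\|\bF\|_{H^{\kappa_0}} .
\end{equation}
The scheme is invariant under time shifts. So the forward time differences $\partial_+^le$ are the errors for the currents $\partial_+^l\bJ$, and they also satisfy \eqref{weak}.

\emph{Step 2: an interior equation.} Away from $\Gamma$, the functions $\theta_1$ and $\theta_2$ are differences of averages of smooth fields against even kernels of mass one. They are therefore samples of functions whose derivatives of each order are $O(h^2)$. By \eqref{erroreq}, the quantity $\delta^\top W_1^{-1}(e-\theta_1)$ is constant in time, and hence zero. Thus $\delta^\top e=\delta^\top\theta_1$ away from $\Gamma$. On edges, $\delta^\top\delta+\delta\delta^\top=-\Delta_h$, where $\Delta_h$ is the componentwise seven-point Laplacian. Eliminating $g$ from \eqref{erroreq} gives, away from $\Gamma$,
\begin{equation}\label{wave}
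\Delta_he=\eps\mu\,\partial^2e+f,
\end{equation}
where $f$ and all its differences are $O(h^2)$.

\emph{Step 3: regularity.} For an integer $\kappa$, let $|w|_\kappa$ be the $H^\kappa(\T)$ norm of the trigonometric interpolant of $w$, taken componentwise. Multiplication by a smooth function is bounded in these norms. This follows from the discrete Leibniz rule for $\kappa\ge0$, and by duality for $\kappa<0$. The symbol of $\Delta_h$ gives $|w|_{\kappa+1}\lesssim|\Delta_hw|_{\kappa-1}+|w|_{\kappa-1}$.

Let $\varphi,\psi\in C_c^\infty(\Omega\setminus\Gamma)$, with $\psi=1$ near the support of $\varphi$. The commutator of $\Delta_h$ with $\varphi$ is a first order difference operator, so
\begin{equation}\label{boot}
|\varphi w|_{\kappa+1}\lesssim|\psi\Delta_hw|_{\kappa-1}+|\psi w|_\kappa .
\end{equation}
Consider the statement that $|\varphi\,\partial_+^le^n|_\kappa\lesssim h^2$ on bounded time intervals, for every $l\ge0$ and every such $\varphi$. It holds for $\kappa=-\kappa_0$ by \eqref{weak}. By \eqref{wave} and \eqref{boot}, it passes from $\kappa$ to $\kappa+1$. Taking $\kappa=3$ shows that $e$ and $\delta e$ are $O(h^2)$ pointwise on $\mathcal K$.

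Finally, $\partial(B-I\bB)=-\delta e$, so $B-I\bB$ is also $O(h^2)$ on $\mathcal K$. There $I\overline{\bE}$ and $I\bB$ differ from point values by $O(h^2)$.
\end{proof}

\subsection{Eigenfrequencies}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues, repeated by multiplicity, of
\[
(\mu^{-1}\curl\bE,\curl u)=\lambda(\eps\bE,u)\quad\text{for all }u\in\bH_0(\curl;\Omega),\qquad\bE\in X .
\]
Let $0<\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ be all the nonzero eigenvalues of
\begin{equation}\label{deig}
\delta^\top W_2\,\delta v=\lambda_hW_1^{-1}v,\qquad v\in V^1 .
\end{equation}
The frequencies of \eqref{scheme} are $(2/\dt)\arcsin(\dt\sqrt{\lambda_{i,h}}/2)$, which equal $\sqrt{\lambda_{i,h}}+O(\dt^2)$ for fixed $i$.

\begin{theorem}\label{thm:eig}
For every $i$ and all sufficiently small $h$,
\[
|\lambda_{i,h}-\lambda_i|\le C_ih^r,
\]
where $r=2$ in variant \textup{(Y)} and $r=p$ in variant \textup{(H)}.
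\end{theorem}

\begin{proof}
We use the inner product $[v,w]=\ip{W_1^{-1}v}w$ on $V^1$. The operators $I$, $R$, $W_1^{-1}$ are uniformly bounded, and $\mathcal S^1$ is dense in $L^2(\Omega)$. Hence \eqref{R} and \eqref{cons} imply, for $u,u'\in L^2(\Omega)$ and $h\to0$,
\begin{equation}\label{limit}
\|W_1^{-1}Iu-R^*(\eps u)\|_h\to0,\qquad[Iu,Iu']\to(\eps u,u') .
\end{equation}

\emph{Step 1: there are no extra eigenvalues.} Let $v_h$ solve \eqref{deig}, with $[v_h,v_h]=1$ and bounded $\lambda_h>0$, along a sequence $h\to0$. Then $\delta v_h$ is bounded, so $Rv_h$ is bounded in $\bH_0(\curl;\Omega)$. Write $Rv_h$ as the sum of $z_h\in X$ and a curl-free field. By Theorem~\ref{thm:weber}, along a subsequence, $z_h\to z\in X$ strongly in $L^2$ and weakly in $\bH_0(\curl;\Omega)$, and $\lambda_h\to\lambda$. Lemma~\ref{lem:decomp} gives
\[
v_h-Iz=k_h+o(1),\qquad k_h\in V^1,\quad\delta k_h=0,
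\]
with $k_h$ bounded. We have $[v_h,k_h]=0$, since $\lambda_h>0$. Also $[Iz,k_h]=(\eps z,Rk_h)+o(1)=o(1)$, since $Rk_h$ is curl-free and $z\in X$. It follows that $\|v_h-Iz\|_h\to0$.

Test \eqref{deig} with $Iu$, where $u\in C_c^\infty(\Omega)$. By \eqref{cons}, the left side equals $(\mu^{-1}\curl Rv_h,\curl u)+o(1)$. Passing to the limit shows that $(\lambda,z)$ is an exact eigenpair. By \eqref{limit}, orthonormal discrete eigenvectors have orthonormal limits. Applying this to the first $i$ eigenvectors gives $\liminf\lambda_{i,h}\ge\lambda_i$.

\emph{Step 2: every eigenvalue is approximated.} Let $(\lambda,\bE)$ be an exact eigenpair with $\bE$ normalized, and put
\[
\tau_1=W_1R^*(\eps\bE)-I\bE,\qquad\tau_2=W_2I\curl\bE-R^*(\mu^{-1}\curl\bE).
\]
Both are $O(\eta)$. Testing the exact equation with $Rv$ gives $\delta^\top R^*(\mu^{-1}\curl\bE)=\lambda R^*(\eps\bE)$. For every solution $(\lambda_h,v)$ of \eqref{deig}, including those with $\lambda_h=0$, it follows that
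\begin{equation}\label{identity}
(\lambda_h-\lambda)[v,I\bE]=\ip{\delta v}{\tau_2}+\lambda[v,\tau_1].
\end{equation}
Let $v_j$ be an orthonormal basis of discrete eigenvectors, with eigenvalues $\Lambda_j\ge0$. The vectors $\Lambda_j^{-1/2}\delta v_j$ with $\Lambda_j>0$ are orthonormal for the inner product defined by $W_2$. For each fixed $\beta>0$, Bessel's inequality and \eqref{identity} therefore give
\begin{equation}\label{tail}
\sum_{|\Lambda_j-\lambda|\ge\beta}(1+\Lambda_j)[v_j,I\bE]^2\lesssim\|\tau_1\|_h^2+\|\tau_2\|_h^2\lesssim h^{2s}.
\end{equation}
Let $\pi_h$ be the orthogonal projection onto the span of the $v_j$ with $|\Lambda_j-\lambda|<\beta$. By \eqref{limit} and \eqref{tail}, $\pi_hI$ is asymptotically isometric on the eigenspace of $\lambda$. So for small $h$ this span has dimension at least the multiplicity of $\lambda$. Since $\beta$ is arbitrary, $\limsup\lambda_{i,h}\le\lambda_i$, and thus $\lambda_{i,h}\to\lambda_i$ for every $i$.

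\emph{Step 3: the rate.} Take $\lambda=\lambda_i$, and let $\beta$ be less than half the distance from $\lambda$ to zero and to the other exact eigenvalues. By the convergence just proved, $\pi_hI$ maps the eigenspace of $\lambda$ bijectively onto the range of $\pi_h$. A normalized eigenvector $v$ for $\lambda_{i,h}$ is therefore equal to $\pi_hI\bE$ for an eigenfunction $\bE$ of norm $1+o(1)$. Then $[v,I\bE]=1$, and \eqref{tail} gives
\[
\|v-I\bE\|_h+\|\delta v-I\curl\bE\|_h\lesssim h^s .
\]
Inserting this in \eqref{identity}, and using $W_1^{-1}I\bE=R^*(\eps\bE)-W_1^{-1}\tau_1$, we find
\[
\lambda_{i,h}-\lambda=\ip{I\curl\bE}{\tau_2}+\lambda\ip{R^*(\eps\bE)}{\tau_1}+O(h^{2s}).
\]
The first factor in each inner product is bounded pointwise. By \eqref{sr}, the right side is $O(h^r)$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The results show that second order accuracy at curved interfaces is compatible with an explicit symmetric Yee update at the full time step. They have the following limits.

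The surface $\Gamma$ is smooth and is resolved by the mesh, so edges, corners and layers thinner than a cell are not covered. The stencil size and the layer width are independent of $h$ and of the cut, but they may depend on the material contrast, and we have not tried to make them small. The entries of the matrices are defined by exact integrals, and no numerical experiments are reported. Finally, in variant (Y) we prove only order $3/2$ in the energy norm that includes the interface layer. Variant (H) with $p\ge2$ gives second order in that norm, at the price of nondiagonal constitutive matrices away from $\Gamma$.

\end{document}
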